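\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Periodic rigged configurations]
{Periodic rigged configurations and the general solution of ultradiscrete Painlev\'e VI and Garnier systems}
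\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Combinatorial $R$-matrices of type $A^{(1)}_{n-1}$, acting on paths whose capacities grow linearly, generate ultradiscrete Garnier systems of arbitrary rank. We give a bijection between all states of such a system and periodic rigged configurations, and express every solution by a tau function of its rigged configuration. It follows that every solution is eventually linear along arithmetic progressions of time. In particular we prove the conjecture of Takemura and Tsutsui on the ultradiscrete sixth Painlev\'e equation.
\end{abstract}

\maketitle

\section{Introduction}

The combinatorial $R$-matrix is the isomorphism that exchanges the two factors of a tensor product of Kirillov--Reshetikhin crystals. One of the reasons for computing it, as Okado and Sakamoto do in \cite{OS}, is that it serves as the local rule of integrable cellular automata. The model case is the box-ball system \cite{FOY,HHIKTT}. Its initial value problem is solved by the Kerov--Kirillov--Reshetikhin (KKR) bijection between paths and rigged configurations \cite{KKR,KSS,KOSTY}. Kuniba, Sakamoto and Yamada \cite{KSY} turned this into a formula: a path is the second difference of a tau function, which is obtained by minimizing the charge over all subsets of the rigged configuration.

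The same local rule has a non-autonomous use. Kajiwara, Noumi and Yamada \cite{KNY1,KNY2} let it act on a path that is periodic up to a shift of the capacities. The commuting flows obtained in this way are ultradiscrete limits of $q$-Painlev\'e systems. When the period is a multiple of the number $n$ of letters, further parameters can be added, and one obtains the generalized $q$-Garnier systems \cite{MOT,OkSu,Su}. The smallest nontrivial member is the sixth $q$-Painlev\'e equation of Jimbo and Sakai \cite{JS}.

Ultradiscrete Painlev\'e equations have been studied since \cite{TTGOR}. Special solutions are known \cite{TTGOR,Or1}, Murata \cite{Mu} constructed two-parameter solutions of an equation of type $A^{(1)}_6$, and a theory of linear difference equations over the max-plus semiring was begun in \cite{JO}. As far as we know, however, no counterpart of the KKR bijection or of the formula of \cite{KSY} has been given. For the sixth equation even the behavior at large time was open. On numerical evidence, Takemura and Tsutsui \cite[Conjecture 1]{TT} conjectured that every solution becomes exactly linear.

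In this paper we solve the ultradiscrete Garnier systems for every $n$, every period divisible by $n$, and all real parameters and initial data. We introduce rigged configurations that are periodic in the direction of the string \emph{length}, and prove that they are in bijection with the states (Theorem \ref{th:main}). One configuration describes a whole orbit, so it plays the part of the monodromy data. The solution is the second difference of a tau function. This function is a minimum over tuples of Maya diagrams, much as the tau function of the $q$-difference equation is a sum over such tuples \cite{JNS}. We deduce that every flow is eventually linear along arithmetic progressions (Theorem \ref{th:linear}), and we prove the conjecture of Takemura and Tsutsui (Corollary \ref{cor:TT}).

The definition of the tau function is modeled on \cite{KSY}. The bilinear equation is proved by switching paths in a planar diagram, an idea that goes back to graphical condensation \cite{Kuo} and to the planar flows of \cite{DKK}. Planarity confines the method to type $A$. We do not treat the types considered in \cite{OS}, periods not divisible by $n$, or equations with parity variables.

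The sections are arranged as follows. Section 2 reviews the $R$-matrix and the Garnier system. Periodic rigged configurations and tau functions are defined in Section 3. The main results are stated in Section 4. We prove the bilinear equation in Section 5 and the bijectivity in Section 6. Section 7 deals with large time.

\section{Reviews on $R$-matrices and Garnier systems}

Throughout we fix integers $n\ge2$ and $M\ge1$, and set $N=nM$ and $M_a=(n-a)M$ for $0\le a\le n$. Let $\ep_1,\ldots,\ep_n$ be the standard orthonormal basis of $\R^n$, with inner product $(\,,\,)$ and norm $|\cdot|$. Put $\alpha_a=\ep_a-\ep_{a+1}$, $\one=\sum_a\ep_a$ and $\Sigma(x)=(x,\one)$. We write $(t)_+=\max(t,0)$.

\subsection{Combinatorial $R$-matrix}

The crystal $B^{1,l}$ of type $A^{(1)}_{n-1}$ consists of the $x\in\Z_{\ge0}^n$ with $\Sigma(x)=l$. We call $\Sigma(x)$ the capacity of $x$ and read the indices of $x$ modulo $n$. The combinatorial $R$-matrix $R(y\ot x)=\tilde x\ot\tilde y$ is given by \cite{HHIKTT,Y}
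\begin{equation}\label{eq:R}
\begin{gathered}
\tilde y_j=y_j+H_j-H_{j-1},\qquad \tilde x_j=x_j-H_j+H_{j-1},\\
H_j=\min_{1\le k\le n}\Bigl(\sum_{r=1}^{k-1}y_{j+r}+\sum_{r=k+1}^{n}x_{j+r}\Bigr).
\end{gathered}
\end{equation}
Up to normalization $H_0$ is the energy function. We use \eqref{eq:R} for all $x,y\in\R^n$. On this larger domain it remains true that $R^2=\mathrm{id}$, that $R$ satisfies the Yang--Baxter equation, and that $R$ is the identity when the two capacities are equal \cite{Y,KNY1}.

\subsection{Ultradiscrete Garnier system}

Let $\kappa=(\kappa_r)_{r\in\Z}$ be a real sequence of period $n$ with $\kappa_1+\cdots+\kappa_n=1$. A \emph{state} is a path $b=\cdots\ot b_2\ot b_1\ot b_0\ot\cdots$, with $b_i=(x_{i,1},\ldots,x_{i,n})\in\R^n$, such that
\begin{equation}\label{eq:state}
x_{i+N,j}=x_{i,j}+\kappa_{i+j}.
\end{equation}
The capacities $l_i=\Sigma(b_i)$ satisfy $l_{i+N}=l_i+1$. Any other positive increment can be scaled to $1$. The weights of $b$ are $\wt_j=\sum_{i=1}^Nx_{i,j}$. The states with given $l$, $\kappa$ and $\wt$ form an affine space $\cP$ of dimension $(N-1)(n-1)$.

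Let $\widetilde W$ be the group of bijections $w$ of $\Z$ with $w(i+N)=w(i)+N$. It is generated by the periodic transpositions $s_i$ of $i$ and $i+1$, and by $\omega:i\mapsto i+1$. Define $b^{s_i}$ by applying $R$ to $b_{i'+1}\ot b_{i'}$ for all $i'\equiv i\pmod N$. Adding $\kappa_{i+1+j}$ to $y_j$ and $\kappa_{i+j}$ to $x_j$ adds $1-\kappa_{i+j+1}$ to $H_j$, so $b^{s_i}$ again satisfies \eqref{eq:state}. Define $b^\omega$ by $b^\omega_i=b_{i+1}$; this is a state for the shifted sequence $\kappa$. We obtain a right action $b\mapsto b^w$ of $\widetilde W$.

For $\mathbf w=(w_1,\ldots,w_N)\in\Z^N$ let $T_{\mathbf w}$ denote the action of the translation $i\mapsto i+Nw_i$ $(1\le i\le N)$. The commuting flows $T_{\mathbf w}$ form the \emph{ultradiscrete Garnier system}.

\begin{remark}
For constant $\kappa$ this is the system of \cite{KNY1,KNY2}. In general the variables $x_{i+1,j}-x_{i,j+1}$ are doubly periodic. After reversing the first index, $s_i$ acts on them by the min-plus form of the transformations $r_j$ of \cite[\S2]{Su}.
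\end{remark}

\section{Periodic rigged configurations and tau functions}

From now on $l$, $\kappa$ and $\wt$ are fixed, with $\sum_{j=1}^n\wt_j=\sum_{i=1}^Nl_i$.

\subsection{Exponents}

We call $\ga\in\R^n$ \emph{admissible} if $\ga_a-\ga_{a'}<1$ for all $a<a'$.

\begin{lemma}\label{lem:adm}
If $\ga$ is admissible, there is $c>0$ such that $|\ga-\beta|^2-|\ga|^2\ge c|\beta|^2$ for all $\beta\in\sum_a\Z_{\ge0}\alpha_a$.
\end{lemma}

\begin{proof}
Let $\beta=\sum u_a\alpha_a\ne0$. The maximal intervals of the sets $\{a\mid u_a\ge t\}$, $t\ge1$, give positive roots $\beta_p$ with sum $\beta$. Any two of these intervals are nested or separated by a gap, so $(\beta_p,\beta_{p'})\ge0$. Hence $|\ga-\beta|^2-|\ga|^2\ge\sum_p(2-2(\ga,\beta_p))>0$. The left side is asymptotic to $|\beta|^2$ for large $\beta$, and the claim follows.
\end{proof}

A \emph{chain} is a sequence $(\ga^j)_{j\in\Z}$ of admissible vectors with $\ga^j-\ga^{j-1}=\ep_{\pi(j)}$, where $\pi$ has period $n$ and permutes $\{1,\ldots,n\}$. Thus $\ga^{j+n}=\ga^j+\one$. Its \emph{exponents} are $g_j=\frac12(|\ga^j|^2-|\ga^{j-1}|^2)$.

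Every real sequence with $g_{j+n}=g_j+1$ is the sequence of exponents of a chain. Indeed, choose $\pi$ so that, for $1\le j<j'\le n$, we have $\pi(j)<\pi(j')$ exactly when $g_j<g_{j'}$. Put $\ga^0_{\pi(j)}=g_j-\frac12$ for $1\le j\le n$. Along the sequence, $\ga_{\pi(j)}-\ga_{\pi(j')}$ takes only the values $g_j-g_{j'}$ and $g_j-g_{j'}+1$, so all its members are admissible.

We fix chains $(\de^r)$ and $(\ga^j)$, with permutations $\rho$ and $\pi$, whose exponents $d_r$ and $g_j$ are given by
\begin{equation}\label{eq:exp}
d_0=0,\qquad d_r-d_{r-1}=\kappa_r,\qquad g_j=d_j+\tfrac M2-\wt_j .
\end{equation}
Define $m_0,\ldots,m_{n-1}$ by $\de^0-\ga^0=m_0\ep_1-\sum_{a=1}^{n-1}m_a\alpha_a$. Summing \eqref{eq:exp} over $j$ gives $m_0=\sum_{i=1}^N(l_i-\frac12)$.

\subsection{Periodic rigged configurations}

A \emph{periodic rigged configuration} $\Omega$ assigns to each color $a=1,\ldots,n-1$ a multiset of pairs of real numbers that can be labeled $(\mu^{(a)}_s,J^{(a)}_s)_{s\in\Z}$ so that
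\begin{equation}\label{eq:rc}
\mu^{(a)}_{s+M_a}=\mu^{(a)}_s+1,\qquad J^{(a)}_{s+M_a}=J^{(a)}_s,\qquad
\sum_{s=1}^{M_a}\bigl(\mu^{(a)}_s-\tfrac12\bigr)=m_a .
\end{equation}
The pairs are called \emph{strings}, with \emph{length} $\mu^{(a)}_s$ and \emph{rigging} $J^{(a)}_s$. No inequality is imposed on the riggings. The set of all $\Omega$ is denoted by $\RC$. We also put $\mu^{(0)}_i=l_i$, and call the indices of color $0$ \emph{sites}.

Consider the monic polynomial with roots $\exp(J^{(a)}_s+2\pi\sqrt{-1}\mu^{(a)}_s)$, $1\le s\le M_a$. It determines the strings of color $a$. The only condition on it is that its constant term lie on a prescribed open ray. Hence $\RC$, with the quotient topology from labeled configurations, is homeomorphic to a Euclidean space, and
\begin{equation}\label{eq:dim}
\dim\RC=\sum_{a=1}^{n-1}(2M_a-1)=(N-1)(n-1)=\dim\cP .
\end{equation}

\subsection{Tau functions}

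A \emph{Maya set} is a subset $\la\subset\Z$ that differs from $\Z_{\le0}$ in finitely many elements. Its index is $\ind\la=\#(\la\setminus\Z_{\le0})-\#(\Z_{\le0}\setminus\la)$.

A \emph{boundary datum} is a triple $D=(\la,\ga,\de)$, where $\la$ is a Maya set of sites, $\ga\in\ga^0+\Z^n$, $\de\in\de^0+\Z^n$, and $\Sigma(\de-\de^0)=\Sigma(\ga-\ga^0)+\ind\la$. It is admissible if $\ga$ and $\de$ are. A \emph{subconfiguration} for $D$ is a tuple of Maya sets $\nu=(\nu^{(1)},\ldots,\nu^{(n-1)})$, regarded as sets of strings, whose indices satisfy
\[
\de-\de^0=\ga-\ga^0+(\ind\la)\ep_1-\sum_{a=1}^{n-1}(\ind\nu^{(a)})\alpha_a .
\]
A string outside $\nu$ is called a \emph{hole}.

Put $\nu^{(0)}=\la$. For $0\le a<n$ and $k\in\R$ define
\begin{gather*}
h_a(k)=\#\{s\in\nu^{(a)}\mid\mu^{(a)}_s>k\},\qquad
\phi_a(k)=\sum_{s=1}^{M_a}\bigl(\{k-\mu^{(a)}_s\}-\tfrac12\bigr),\\
h^-_a(k)=\ind\nu^{(a)}+m_a-M_ak+\phi_a(k),
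\end{gather*}
where $\{\cdot\}$ is the fractional part, and put $h_n=0$. Then
\begin{equation}\label{eq:holes}
h_a(k)=h_a^-(k)+\#\{s\notin\nu^{(a)}\mid\mu^{(a)}_s\le k\}.
\end{equation}
Indeed, both sides vanish for $\nu^{(a)}=\{s\mid\mu^{(a)}_s\le k\}$, and they change equally when an element is added. Set
\[
E(k)=\ga+h_0(k)\ep_1-\sum_{a=1}^{n-1}h_a(k)\alpha_a,\qquad
E^-(k)=\de-Mk\one+\phi(k),
\]
where $\phi=\phi_0\ep_1-\sum_a\phi_a\alpha_a$. The function $\phi$ has period $1$ and mean zero, and does not depend on $D$ or $\nu$. The vector $E^-$ is what $E$ becomes when each $h_a$ is replaced by $h_a^-$. So $E=E^-$ for $k\ll0$, while $E=\ga$ for $k\gg0$.

The \emph{charge} of $\nu$ is
\begin{gather*}
\cC_D(\nu)=\frac12\int_{-\infty}^0\bigl(|E|^2-|E^-|^2\bigr)dk+\frac12\int_0^\infty\bigl(|E|^2-|\ga|^2\bigr)dk+J(\nu),\\
J(\nu)=\sum_{a=1}^{n-1}\Bigl(\sum_{s\in\nu^{(a)},\,s>0}J_s^{(a)}-\sum_{s\notin\nu^{(a)},\,s\le0}J^{(a)}_s\Bigr).
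\end{gather*}
For finitely many strings of positive length one would have $\int_0^\infty h_ah_{a'}dk=\sum_{s,s'}\min(\mu^{(a)}_s,\mu^{(a')}_{s'})$. So $\cC_D$ is a regularization of the charge in the fermionic formula. For admissible $D$ we define the \emph{tau function}
\begin{equation}\label{eq:tau}
\tau(D)=\min_\nu\cC_D(\nu).
\end{equation}

\begin{lemma}\label{lem:coercive}
Let $D$ be admissible, let $K\in\R$, and let $\Omega$ range over a compact set of labeled configurations. Then only finitely many $\nu$ satisfy $\cC_D(\nu)\le K$ for some such $\Omega$. Consequently the minimum \eqref{eq:tau} is attained, and it is a continuous, locally piecewise linear function of the lengths and riggings.
\end{lemma}

\begin{proof}
Choose $k_0>0$ so that $\la$ contains every site of capacity $\le-k_0$ and no site of capacity $>k_0$. Call a string a defect if it belongs to $\nu$ and has length $>k_0$, or is a hole and has length $\le-k_0$. Let $p$ be the number of defects. For $|k|>k_0$ put $\beta(k)=\sum_au_a(k)\alpha_a$, where $u_a(k)$ counts the defects of color $a$ lying beyond $k$.

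On the right $E=\ga-\beta$. On the left $E=E^--\beta$ by \eqref{eq:holes}, and since $(\beta,\one)=0$,
\begin{equation}\label{eq:left}
|E|^2-|E^-|^2=|\de-\beta|^2-|\de|^2-2(\phi,\beta)\qquad(k<-k_0).
\end{equation}
As $\phi$ has a bounded primitive, the integral of $(\phi,\beta)$ is $O(p)$. Also $J(\nu)=O(p+1)$, and the contribution of $[-k_0,k_0]$ is bounded below. Lemma \ref{lem:adm} now gives
\[
\cC_D(\nu)\ge\frac c2\int_{|k|>k_0}|\beta|^2dk-C(p+1).
\]
A unit interval contains boundedly many lengths, so the integral is at least $c'(p-C')_+^2$ with $c'>0$. Thus $p$ is bounded, and hence so is the integral. Since $|\beta|^2\ge2$ wherever $\beta\ne0$, the defects lie in a bounded interval.
\end{proof}

A change of labeling subject to \eqref{eq:rc} preserves indices. It changes $J(\nu)$ by a constant independent of $\nu$ and $D$. So differences of values of $\tau$ depend only on $\Omega\in\RC$.

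We record two symmetries. Put $S_a=\int_{-\infty}^0(h_a-h_a^-)dk+\int_0^\infty h_a\,dk$. Adding an element to $\nu^{(a)}$ increases $S_a$ by the length of that element. For $v\in\Z^n$ set $D+v=(\la,\ga+v,\de+v)$. Also set $D^+=(\la+N,\ga,\de+M\one)$ and $\nu^+=(\nu^{(a)}+M_a)_a$.

\begin{lemma}\label{lem:shift}
There is a constant $C_\Omega$, independent of $D$ and $\nu$, such that
\begin{align}
\cC_{D+v}(\nu)&=\cC_D(\nu)+v_1S_0(\la)+\sum_{a=1}^{n-1}(v_{a+1}-v_a)S_a(\nu),\label{eq:shift1}\\
\cC_{D^+}(\nu^+)&=\cC_D(\nu)+\tfrac12\bigl|\de+\tfrac M2\one\bigr|^2-\tfrac12|\ga|^2+C_\Omega.\label{eq:shift2}
\end{align}
\end{lemma}

\begin{proof}
In the first case $E$, $E^-$ and $\ga$ all increase by $v$, and we expand the squares. In the second case $E(k)$ and $E^-(k)$ become $E(k-1)$ and $E^-(k-1)$. So the charge increases by $\frac12\int_{-1}^0|E^-|^2dk-\frac12|\ga|^2$ plus the sum of the riggings in one period. On $[-1,0]$ the function $E^-$ is $\de+\frac M2\one$ plus a function of mean zero that does not depend on $D$.
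\end{proof}

\section{Main result}

For $\Omega\in\RC$, a Maya set $\la$ and a site $u\notin\la$, put
\begin{equation}\label{eq:formula}
\begin{gathered}
\tau_j(\la)=\tau(\la,\ga^j,\de^{j+\ind\la}),\\
b(\la,u)_j=\tau_j(\la\cup u)-\tau_{j-1}(\la\cup u)-\tau_j(\la)+\tau_{j-1}(\la).
\end{gathered}
\end{equation}
Let $\Phi(\Omega)$ be the path with components $b_i=b(\Z_{<i},i)$.

\begin{theorem}\label{th:main}
The map $\Phi$ is a homeomorphism from $\RC$ onto $\cP$. If $b=\Phi(\Omega)$, then for all $w\in\widetilde W$ and $i\in\Z$
\begin{equation}\label{eq:solution}
b^w_i=b\bigl(w(\Z_{<i}),w(i)\bigr).
\end{equation}
In particular, every solution of the ultradiscrete Garnier system is given by \eqref{eq:tau} and \eqref{eq:formula} for a unique $\Omega$, which does not depend on time.
\end{theorem}

\begin{example}
Let $n=N=2$, $(l_1,l_2)=(0.2,0.5)$, $\kappa_r=0.5$ and $\wt=(0.6,0.1)$. Then $\ga^0=(-0.1,0.9)$, $\de^0=(0,0.5)$ and $\mu^{(1)}_s=s-0.9$. The only free parameter is the common rigging $J$. One finds
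\[
b_1=(0.2+J,-J),\quad b_2=(0.4-J,0.1+J),\quad b(\Z_{\le0},2)=(0.5+J,-J).
\]
The last vector is the right component of $R(b_2\ot b_1)$.
\end{example}

\begin{theorem}\label{th:linear}
For every state $b$ and every $\mathbf w\in\Z^N$ there is an integer $P\ge1$ with the following property. On each residue class modulo $P$, every coordinate of $T_{\mathbf w}^t(b)$ is an affine function of $t$ for $t\gg0$, and likewise for $t\ll0$. If $n=2$ and every integer occurs an even number of times in $\mathbf w$, one can take $P=1$.
\end{theorem}

The ultradiscrete sixth Painlev\'e equation \cite{Or2,TT} is
\begin{equation}\label{eq:P6}
\begin{aligned}
Z_m+Z_{m+1}&=B_3+B_4+\sum_{i=1,2}\max(mQ+A_i,Y_m)-\sum_{i=3,4}\max(A_i,Y_m),\\
Y_m+Y_{m+1}&=A_3+A_4+\sum_{i=1,2}\max(mQ+B_i,Z_{m+1})-\sum_{i=3,4}\max(B_i,Z_{m+1}),
\end{aligned}
\end{equation}
where $Q>0$ and $B_1+B_2+A_3+A_4=Q+A_1+A_2+B_3+B_4$. The next statement is \cite[Conjecture 1]{TT}.

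\begin{cor}\label{cor:TT}
For every real solution of \eqref{eq:P6} there are $\theta,\theta'\in[0,Q]$ and $y,z,y',z'\in\R$, with
\[
2(y+z)+\theta=A_1+A_2+B_3+B_4,\qquad 2(z'-y')+\theta'=B_3+B_4-A_3-A_4,
\]
such that the following hold.
\begin{itemize}
\item[(i)] For $m\gg0$ we have $Y_m=(Q-\theta)m+y$, $Z_m=\theta m+z$, and
\[
A_3,A_4\le Y_m\le mQ+\min(A_1,A_2),\quad B_3,B_4\le Z_{m+1}\le mQ+\min(B_1,B_2).
\]
\item[(ii)] For $m\ll0$ we have $Y_m=\theta'm+y'$, $Z_m=\theta'm+z'$, and
\[
mQ+\max(A_1,A_2)\le Y_m\le A_3,A_4,\quad mQ+\max(B_1,B_2)\le Z_{m+1}\le B_3,B_4.
\]
\end{itemize}
\end{cor}

Theorem \ref{th:linear} and Corollary \ref{cor:TT} are proved in Section 7. Here we derive Theorem \ref{th:main} from three propositions of Sections 5 and 6.

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:shift1} with $v=\one$, we have $\tau_{j+n}(\la)=\tau_j(\la)+S_0(\la)$. Hence $b(\la,u)_j$ has period $n$ in $j$, and $b(\la,u)$ has capacity $l_u$. By \eqref{eq:shift2},
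\[
(\tau_j-\tau_{j-1})(\la+N)=(\tau_j-\tau_{j-1})(\la)+d_{j+\ind\la}+\tfrac M2-g_j .
\]
In view of \eqref{eq:exp}, the case $\la=\Z_{\le0}$ says that $\Phi(\Omega)$ has weights $\wt_j$. The difference of the cases $\la=\Z_{\le i}$ and $\la=\Z_{<i}$ is \eqref{eq:state}. So $\Phi$ maps $\RC$ to $\cP$.

The map $\Phi$ is continuous by Lemma \ref{lem:coercive} and injective by Proposition \ref{prop:inj}. By \eqref{eq:dim} and invariance of domain it is an open map. It is proper by Proposition \ref{prop:proper}, so its image is also closed. Since $\cP$ is connected, $\Phi$ is a homeomorphism.

Formula \eqref{eq:solution} holds for $w=1$. If it holds for $w$, then it holds for $w\omega^{\pm1}$ by definition, and for $ws_i$ by Proposition \ref{prop:R}.
\end{proof}

\section{Proof of the bilinear equation}

\subsection{Exchanging strings}

By a \emph{terminal} we mean a site or one of the symbols $\mathsf R_a,\mathsf L_a$ $(1\le a\le n)$. Terminals act on triples $(\la,\ga,\de)$: a site outside $\la$ is added to $\la$, the symbol $\mathsf R_a$ adds $\ep_a$ to $\ga$, and $\mathsf L_a$ subtracts $\ep_a$ from $\de$. For a triple $D_*$ and a finite set $A$ of terminals, $D_*[A]$ is the result of applying all members of $A$. The triple $D_*$ itself need not be a boundary datum.

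Let $X=A\sqcup A'$ be a finite set of terminals such that $D=D_*[A]$ and $D'=D_*[A']$ are boundary data. Let $\nu,\nu'$ be subconfigurations for them. We attach a planar diagram to this pair.

Take $n$ horizontal lines in a rectangle, numbered $1,\ldots,n$ from the top. Line $a$ has left end $\mathsf L_a$ and right end $\mathsf R_a$. List the finitely many sites and strings that belong to exactly one of $(\la,\nu)$ and $(\la',\nu')$, in weakly increasing order of length. Draw them from left to right, at distinct positions, as vertical segments. A string of color $a$ joins lines $a$ and $a+1$, and a site joins the top side to line $1$.

Send a unit flow downward through a segment if its element belongs to $(\la,\nu)$, and upward otherwise. Let the leftward flow at $\mathsf R_a$ be $\ga_a-\ga'_a$, and extend the flow along the lines by conservation. By the definition of $E$, the leftward flow on line $a$ at length $k$ is $E_a(k)-E'_a(k)$. At $\mathsf L_a$ it is $\de_a-\de'_a$. Thus one unit enters at each terminal of $A$ and one unit leaves at each terminal of $A'$.

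The \emph{diagram} of $(\nu,\nu')$ consists of all vertical segments and of the horizontal pieces with odd flow. Where a vertical segment meets a line, exactly one of the two adjacent horizontal pieces is odd. So the diagram is a disjoint union of simple closed curves and simple arcs, and the set of ends of the arcs is $X$.

\begin{lemma}\label{lem:exchange}
Orient each component of the diagram arbitrarily, and let $\tilde A\subset X$ be the set of initial points of the arcs. Give the downward strings to $\tilde\nu$, the upward strings to $\tilde\nu'$, and the strings of $\nu\cap\nu'$ to both. Then $\tilde\nu,\tilde\nu'$ are subconfigurations for $\tilde D=D_*[\tilde A]$ and $\tilde D'=D_*[X\setminus\tilde A]$, and
\[
\cC_{\tilde D}(\tilde\nu)+\cC_{\tilde D'}(\tilde\nu')\le\cC_D(\nu)+\cC_{D'}(\nu').
\]
\end{lemma}

\begin{proof}
The sums $E+E'$ and $J(\nu)+J(\nu')$ are unchanged. The flow of the new pair is the unit flow along the oriented components, since the two agree on the vertical segments and at the right side. Looking at the left side, we see that the new pair has the stated boundary data.

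The new $E-E'$ has entries in $\{0,\pm1\}$ and is congruent to the old one modulo $2$. So $|E|^2+|E'|^2=\frac12(|E+E'|^2+|E-E'|^2)$ does not increase at any $k$. The same identity shows that the sum of the subtracted terms in the two charges is unchanged, because the entries of $\ga-\ga'$ and $\de-\de'$ change at most in sign.
\end{proof}

The clockwise order of the terminals is: the sites by increasing capacity, then $\mathsf R_1,\ldots,\mathsf R_n$, then $\mathsf L_n,\ldots,\mathsf L_1$.

\begin{prop}\label{prop:bilinear}
Let $p_1,p_2,p_3,p_4$ be distinct terminals in clockwise order. Suppose that the six triples $D_*[p_i,p_j]$ are admissible boundary data, and write $\tau^{ij}$ for their tau functions. Then
\[
\tau^{13}+\tau^{24}=\min(\tau^{12}+\tau^{34},\ \tau^{14}+\tau^{23}).
\]
\end{prop}

\begin{proof}
Take minimizers for one of the three pairs of data. Their diagram has two disjoint arcs, which match the terminals as $\{p_1p_2,p_3p_4\}$ or as $\{p_1p_4,p_2p_3\}$. Either matching can be oriented so that the arcs start at $p_1$ and $p_3$. By Lemma \ref{lem:exchange}, the left side is at most each term on the right.

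Conversely, start from minimizers for the left side. The first matching can be oriented to start at $p_1,p_4$, and the second to start at $p_1,p_2$. So one of the terms on the right is at most the left side.
\end{proof}

\subsection{Recovering the $R$-matrix}

\begin{prop}\label{prop:R}
For distinct sites $u,v\notin\la$,
\[
R\bigl(b(\la\cup u,v)\ot b(\la,u)\bigr)=b(\la\cup v,u)\ot b(\la,v).
\]
\end{prop}

\begin{proof}
If $l_u=l_v$, then $\tau_j(\la\cup u)=\tau_j(\la\cup v)$ and $R$ is the identity. Since $R^2=\mathrm{id}$, we may therefore assume $l_u<l_v$. Abbreviate $\tau_j(\la),\tau_j(\la\cup u),\ldots$ to $\tau_j,\tau_j^u,\tau_j^v,\tau_j^{uv}$. Put $r=j+\ind\la+1$. Proposition \ref{prop:bilinear}, applied to $D_*=(\la,\ga^{j-1},\de^r)$ and the terminals $u,v,\mathsf R_{\pi(j)},\mathsf L_{\rho(r)}$, gives
\[
\tau^u_j+\tau^v_{j-1}=\min\bigl(\tau^{uv}_{j-1}+\tau_j,\ \tau^u_{j-1}+\tau^v_j\bigr).
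\]
Put $x=b(\la,u)$, $y=b(\la\cup u,v)$ and $P_j=\tau^{uv}_j+\tau_j-\tau^u_j-\tau^v_j$. Then this equation reads
\[
P_{j-1}=\max(x_j,\ P_j+x_j-y_j).
\]
Iterate it $n$ times. Since $P_{j+n}=P_j$ and $l_u<l_v$, the term $P_{j+n}+l_u-l_v$ does not attain the maximum. Hence
\[
P_j=\max_{1\le k\le n}\Bigl(\sum_{r=1}^kx_{j+r}-\sum_{r=1}^{k-1}y_{j+r}\Bigr)=l_u-H_j .
\]
By definition $b(\la,v)_j=y_j-P_j+P_{j-1}$ and $b(\la\cup v,u)_j=x_j+P_j-P_{j-1}$. This is \eqref{eq:R}.
\end{proof}

\section{Proof of the bijectivity}

In this section $\la$ is always of the form $\Z_{\le i}$. Then $i=i(\ga,\de)=\Sigma(\de-\de^0)-\Sigma(\ga-\ga^0)$, and we write $\tau[\ga,\de]$ for the tau function. Let $\cV$ be the set of $v\in\Z^n$ with $v_1\le\cdots\le v_n$. We call the numbers $v_{a+1}-v_a$ the \emph{gaps} of $v$. All vectors in $\ga^0+\cV$ and $\de^0+\cV$ are admissible. Put $\varpi_a=\ep_{a+1}+\cdots+\ep_n$. The strings of each color are labeled in lexicographically increasing order of (length, rigging).

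\subsection{The state controls the tau function}

For $b,b'\in\cP$ put $\|b-b'\|=\sum_{i=1}^N\sum_{j=1}^n|x_{i,j}-x'_{i,j}|$.

\begin{prop}\label{prop:control}
Let $\Omega,\Omega'\in\RC$ have tau functions $\tau,\tau'$. There are $f:\Z\to\R$ and $\eta\in\R^n$ such that
\[
G[\ga,\de]=\tau[\ga,\de]-\tau'[\ga,\de]-f(i(\ga,\de))-(\eta,\ga)
\]
satisfies $|G[\ga,\de]|\le C_{\ga,\de}\|\Phi(\Omega)-\Phi(\Omega')\|$ for all $\ga\in\ga^0+\cV$ and $\de\in\de^0+\cV$. The constants $C_{\ga,\de}$ do not depend on $\Omega$ or $\Omega'$.
\end{prop}

\begin{proof}
Put $F(i,j)=(\tau-\tau')[\ga^j,\de^{i+j}]$. This has period $n$ in $j$. So we can choose $\eta$ with $(\eta,\ga^j-\ga^0)=F(0,j)-F(0,0)$ for all $j$. Put $f(i)=F(i,0)-(\eta,\ga^0)$. Then $G[\ga^j,\de^{i+j}]$ is, up to sign, the sum of the entries of $\Phi(\Omega)-\Phi(\Omega')$ over a rectangle. This array is doubly periodic, with zero sum over a period in either direction. Hence $|G[\ga^j,\de^r]|\le\|\Phi(\Omega)-\Phi(\Omega')\|$ for all $j,r$.

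We now modify the chains, keeping their names. Suppose that $\ga^j=\ga^{j-1}+\ep_a$ and $\ga^{j+1}=\ga^j+\ep_{a'}$ with $a<a'$. Then $\hat\ga=\ga^{j-1}+\ep_{a'}$ is admissible. Indeed, for $c<c'$ the difference $\hat\ga_c-\hat\ga_{c'}$ is at most that of $\ga^{j-1}$ if $c\ne a'$, and equals that of $\ga^{j+1}$ if $c=a'$. Replacing $\ga^{j+tn}$ by $\hat\ga+t\one$ for all $t$ gives a new chain. We call this a \emph{swap}. We claim that a swap in either chain multiplies the bound for $\sup_{j,r}|G[\ga^j,\de^r]|$ by at most $5$.

Consider the swap above, and put $U_r=\tau[\hat\ga,\de^r]-\tau[\ga^j,\de^r]$. Apply Proposition \ref{prop:bilinear} to $(\Z_{\le r-j},\ga^{j-1},\de^{r+1})$ and the terminals $r-j+1,\mathsf R_a,\mathsf R_{a'},\mathsf L_{\rho(r+1)}$. We get $U_{r+1}=\min(U_r,K_r)$, where
\[
K_r=\tau[\ga^{j-1},\de^r]+\tau[\ga^{j+1},\de^{r+1}]-\tau[\ga^j,\de^r]-\tau[\ga^j,\de^{r+1}].
\]
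By \eqref{eq:shift2}, $U_{r-N}-U_r=\ga^{j-1}_{a'}-\ga^{j-1}_a$. This is positive because $\ga^j$ is admissible. So $U_r\to+\infty$ as $r\to-\infty$, and $U_r=\min_{r'<r}K_{r'}$. The same formula holds for $\tau'$. It also holds for $\tau'+f(i)+(\eta,\ga)$, since the added terms change both $U_r$ and $K_r$ by $(\eta,\hat\ga-\ga^j)$. The claim follows for this swap.

For a swap that replaces $\de^r=\de^{r-1}+\ep_a$ by $\hat\de=\de^{r-1}+\ep_{a'}$, put $U_j=\tau[\ga^j,\hat\de]-\tau[\ga^j,\de^r]$. The same triple and the terminals $r-j+1,\mathsf R_{\pi(j)},\mathsf L_{a'},\mathsf L_a$ give $U_j=\min(U_{j-1},K_j)$, where
\[
K_j=\tau[\ga^j,\de^{r+1}]+\tau[\ga^{j-1},\de^{r-1}]-\tau[\ga^{j-1},\de^r]-\tau[\ga^j,\de^r].
\]
By \eqref{eq:shift2}, followed by \eqref{eq:shift1} with $v=-M\one$, we have $U_{j-N}-U_j=\de^{r-1}_{a'}-\de^{r-1}_a>0$. So $U_j=\min_{j'\le j}K_{j'}$. Adding $f(i)+(\eta,\ga)$ changes neither $U_j$ nor $K_j$, and the claim follows again.

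Given a member $\ga$ of a chain, swaps that fix $\ga$ can sort the next $n$ steps into the order $\ep_n,\ldots,\ep_1$. The chain then contains every $\ga+\varpi_a$. Chains are invariant under adding $\pm\one$. Hence any given point of $\ga^0+\cV$ lies on a chain obtained from the original one by finitely many swaps. The same is true for $\de^0+\cV$.
\end{proof}

For $c=(c_0,\ldots,c_{n-1})\in\Z^n$ and $v\in\cV$ put
\[
D(c,v)=\Bigl(\Z_{\le c_0},\ \ga^0+v,\ \de^0+v+c_0\ep_1-\sum_{a\ge1}c_a\alpha_a\Bigr).
\]
Its subconfigurations are those with $\ind\nu^{(a)}=c_a$. For fixed $c$, Proposition \ref{prop:control} applies to $D(c,v)$ once the gaps of $v$ are large.

\subsection{Injectivity}

\begin{prop}\label{prop:inj}
The map $\Phi$ is injective.
\end{prop}

\begin{proof}
Let $c_0=0$ and $\nu_c=(\Z_{\le c_1},\ldots,\Z_{\le c_{n-1}})$. We first show that $\nu_c$ is a minimizer for $D(c,v)$ when the gaps of $v$ are large.

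Every subconfiguration $\nu$ has $S_a(\nu)\ge S_a(\nu_c)$ for all $a$. If equality holds for all $a$, then $\nu$ has the same lengths as $\nu_c$, and $J(\nu)\ge J(\nu_c)$ by our labeling. Fix $v$ with $D(c,v)$ admissible. By Lemma \ref{lem:coercive}, only finitely many $\nu$ have smaller charge than $\nu_c$, and each of them has $S_a(\nu)>S_a(\nu_c)$ for some $a$. By \eqref{eq:shift1}, increasing all gaps sufficiently removes these competitors and creates no new ones.

Now suppose that $\Phi(\Omega)=\Phi(\Omega')$. By Proposition \ref{prop:control},
\begin{equation}\label{eq:equal}
(\tau-\tau')(D(c,v))=f(0)+(\eta,\ga^0+v)
\end{equation}
when the gaps are large. Replacing $v$ by $v+\varpi_a$ increases $\tau$ by $S_a(\nu_c)$. So $S_a(\nu_c)-S'_a(\nu_c)=(\eta,\varpi_a)$ for all $c$. Taking differences in $c_a$ shows that $\Omega$ and $\Omega'$ have the same lengths. The left side of \eqref{eq:equal} is then $J(\nu_c)-J'(\nu_c)$. Taking differences in $c_a$ once more shows that the riggings agree.
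\end{proof}

\subsection{Properness}

\begin{prop}\label{prop:proper}
The map $\Phi$ is proper.
\end{prop}

\begin{proof}
Let $\Omega$ vary so that $\Phi(\Omega)$ stays bounded. Constants and $O(1)$ terms are independent of $\Omega$. With our labeling the lengths $\mu^{(a)}_s$, $1\le s\le M_a$, are bounded. So we have to bound the riggings.

Put $\varpi=\sum_a\varpi_a$. Fix $v$ with gaps so large that Proposition \ref{prop:control} applies to $D(c)=D(c,v)$ and to $D(c)\pm\varpi$ for all $c$ in the box $0\le c_a\le M_a$. Comparing $\Omega$ with one fixed $\Omega'$, we have
\begin{equation}\label{eq:O1}
\tau[\ga,\de]=f(i)+(\eta,\ga)+O(1)
\end{equation}
on these finitely many data. Let $S=\sum_{a\ge1}S_a$. If $\nu$ is a minimizer for $D=D(c)$, then \eqref{eq:shift1} gives $\tau(D+\varpi)-\tau(D)\le S(\nu)\le\tau(D)-\tau(D-\varpi)$. Therefore
\begin{equation}\label{eq:S}
S(\nu)=(\eta,\varpi)+O(1).
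\end{equation}

\emph{Step 1: minimizers contain no long strings.}
Let $L(c)$ be the greatest length of a string occurring in a minimizer for $D(c)$. Let $e_0,\ldots,e_{n-1}$ be the unit vectors for the variable $c$, and let $c'$ and $c=c'+e_a$ lie in the box. We claim that
\begin{equation}\label{eq:top}
L(c)\le\max(L(c'),K)
\end{equation}
for a constant $K$.

Suppose $L(c)>L(c')$. Take a minimizer $\nu$ for $D(c)$ containing a string $\sigma$ of length $L(c)$, and any minimizer $\nu'$ for $D(c')$. Their diagram has a single arc. We orient it from $\mathsf L_a$ to $\mathsf L_{a+1}$ if $a\ge1$, and from the site $c_0$ to $\mathsf L_1$ if $a=0$. By Lemma \ref{lem:exchange}, every orientation of the closed curves then gives a pair of minimizers for $D(c)$ and $D(c')$. No minimizer for $D(c')$ contains $\sigma$. So $\sigma$ lies on the arc.

Take the first member of the pair for one orientation of the closed curves, and the second member for the opposite orientation. These two minimizers, which we rename $\nu$ and $\nu'$, differ exactly in the strings on the arc. Regard $u_p=h_p-h'_p$ as a function on the strip between lines $p$ and $p+1$, with $p=0$ and $p=n$ for the two outer strips. This function is constant on each side of the arc. It is $0$ on the side containing the right edge and $1$ on the other side.

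The arc joins $\sigma$ to the left edge. So for each $k<L(c)$ some $u_p(k)$ equals $1$. Here $p\ge1$, unless $a=0$ and $k<l_{c_0}$. By the definition of $S$ we obtain
\[
S(\nu)-S(\nu')\ge L(c)\quad(a\ge1),\qquad S(\nu)-S(\nu')\ge L(c)-l_{c_0}\quad(a=0).
\]
Now \eqref{eq:S} proves \eqref{eq:top}.

We have $D(M_0,\ldots,M_{n-1})=D(0)^+$, so $L(M_0,\ldots,M_{n-1})=L(0)+1$ by \eqref{eq:shift2}. Iterating \eqref{eq:top} gives $L(0)+1\le\max(L(0),K)$. Hence $L(0)\le K$, and then $L(c)\le K$ throughout the box.

\emph{Step 2: minimizers have no short holes.}
Let $\nu$ be a minimizer for $D(c)$. By Step 1 and \eqref{eq:holes}, it has boundedly many holes of length $\le K$. Take $k_0$ as in Lemma \ref{lem:coercive}. Suppose that for some $k\le-k_0-1$ there is a hole of length $\le k$, but no hole with length in $(k,k+1]$.

Move every hole of length $\le k$ up by one period. This preserves the indices and $J(\nu)$. By \eqref{eq:left} and the periodicity of $\phi$, it lowers the charge by $\frac12(|\de-\beta(k)|^2-|\de|^2)$. This is positive by Lemma \ref{lem:adm}, a contradiction. So no such $k$ exists, and the lengths of the holes are bounded below.

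\emph{Step 3: the riggings.}
By Steps 1 and 2, the minimizers belong to a fixed finite set of tuples of Maya sets. Let $\nu$ be a minimizer, and let $s,s'$ be two strings of color $a$ in one period. After translating them by boundedly many periods, we have $s\in\nu^{(a)}$ and $s'\notin\nu^{(a)}$. Exchanging them changes the integrals in the charge by $O(1)$. So minimality bounds $J^{(a)}_{s'}-J^{(a)}_s$ from below.

Thus $J_s^{(a)}=J^{(a)}_1+O(1)$ for all $s$, and $\tau(D(c))=\sum_{a\ge1}c_aJ^{(a)}_1+O(1)$. For $a\ge1$, \eqref{eq:O1} gives $\tau(D(e_a))-\tau(D(0))=O(1)$. Hence $J^{(a)}_1=O(1)$.
\end{proof}

\section{Behavior at large time}

\subsection{Proof of Theorem \ref{th:linear}}

We use a standard fact on min-plus powers (compare \cite{BCOQ}), and include its proof.

\begin{lemma}\label{lem:power}
Let $G$ be a matrix over $\R\cup\{\infty\}$ indexed by a finite set $\mathcal S$. Let $G^q(s,s')$ be the least weight of a walk of $q$ steps from $s$ to $s'$. There is $P\ge1$ such that, on each class modulo $P$, the function $q\mapsto G^q(s,s')$ is eventually affine or eventually $\infty$. If every simple cycle has weight at least the sum of the $G(s,s)$ over its vertices, one can take $P=1$.
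\end{lemma}

\begin{proof}
From any walk we can delete simple cycles, without changing the set of visited vertices, until at most $(\#\mathcal S)^2$ steps remain. Any cycle on these vertices can be inserted again. Let $Z$ be a simple cycle of least mean weight on them, and put $P=(\#\mathcal S)!$. Copies of another cycle of total length $P$ can be replaced by copies of $Z$ without increasing the weight.

So some optimal walk arises from a walk of bounded length by inserting copies of one simple cycle. Thus $G^q(s,s')$ is the minimum of finitely many functions, each affine on an arithmetic progression whose difference divides $P$, and infinite elsewhere. Under the extra hypothesis $Z$ can be taken to be a loop, and all these differences are $1$.
\end{proof}

Replacing $\mathbf w$ by $-\mathbf w$, it suffices to treat $t\gg0$. Write $b=\Phi(\Omega)$. By Theorem \ref{th:main}, a coordinate of $T^t_{\mathbf w}(b)$ is an alternating sum of four values $\tau(D_t)$. Here
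\[
D_t=(\la_t,\ga^j,\de^{j+\ind\la_t}),\qquad
\la_t=\{i+Nr\mid1\le i\le N,\ r\le tw_i+r_i\},
\]
with fixed integers $j$ and $r_i$.

Let a bar denote orthogonal projection to $\one^\perp$. The component of $E$ along $\one$ is determined by $\Sigma(E)=\Sigma(\ga)+h_0$, so it does not depend on $\nu$. It contributes $S_0(\la)/n$ to $\tau_j(\la)-\tau_{j-1}(\la)$, and hence $l_u/n$ to $b(\la,u)_j$. This contribution is affine in $t$. It remains to study $\bar\tau(D_t)$, which is defined like $\tau(D_t)$ but with $\bar E,\bar E^-,\bar\ga$ in place of $E,E^-,\ga$.

Let $W_1<\cdots<W_p$ be the distinct entries of $\mathbf w$. Fix an integer $K>1+\max_i|l_i+r_i|$. For large $t$, the \emph{junctions} $(tW_r-K,tW_r+K]$ divide the rest of the line into two half-lines and $p-1$ \emph{zones}. The set $\la_t$ contains all sites on the left half-line and none on the right one. In the $r$-th zone it is periodic, with $N_r=\#\{i\mid w_i>W_r\}$ sites per unit length.

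\begin{lemma}\label{lem:bounded}
For minimizers of $D_t$, the vector $\bar E(k)$ is bounded uniformly in $t$ and $k$.
\end{lemma}

\begin{proof}
We first construct a subconfiguration $\nu^0$ for which $\bar E^0$ is uniformly bounded. Take all strings on the left half-line. Divide the $r$-th zone into intervals of length $n$ and a bounded remainder. In each of these intervals take $(n-a)N_r$ of the $(n-a)N$ strings of color $a$. Take nothing else. Then $\bar E^0$ is uniformly bounded. Its value far to the left shows that the indices differ boundedly from the required ones. We correct them by adding or removing boundedly many strings.

Label the strings as in Section 6, and encode $\nu^{(a)}$ by the height function $\hat h_a(s)=\#\{s'\in\nu^{(a)}\mid s'>s\}$. It equals $h_a(k)$ for $\mu^{(a)}_s\le k<\mu^{(a)}_{s+1}$. Let $\nu$ be a minimizer and $L$ a positive integer. The functions
\[
\hat h'_a=\min\bigl(\hat h_a,\ \hat h^0_a+La(n-a)\bigr)
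\]
encode another subconfiguration $\nu'$ for $D_t$. Put $u_a=\hat h_a-\hat h'_a\ge0$; these functions have finite support.

Wherever $u_a>0$ we have $(E',\alpha_a)\le(E^0,\alpha_a)-2L\le C-2L$. Since $E=E'-\sum_au_a\alpha_a$, it follows that
\[
\tfrac12(|E|^2-|E'|^2)\ge(2L-C)\sum_au_a .
\]
Summation by parts gives $J(\nu)-J(\nu')=\sum_{a,s}u_a(s)(J^{(a)}_{s+1}-J^{(a)}_s)$. By the labeling and periodicity, $J^{(a)}_{s+1}-J^{(a)}_s\ge-C'(\mu^{(a)}_{s+1}-\mu^{(a)}_s)$, with $C'$ depending only on $\Omega$. Hence
\[
0\ge\cC_{D_t}(\nu)-\cC_{D_t}(\nu')\ge(2L-C-C')\sum_a\int(h_a-h'_a)\,dk .
\]
For $2L>C+C'$ this forces $h_a\le h_a^0+La(n-a)$.

The bound $h_a\ge h^0_a-La(n-a)$ is proved in the same way. One uses $\max(\hat h_a,\hat h_a^0-La(n-a))$, and labels strings of equal length by decreasing rigging.
\end{proof}

Since $\bar E$ takes values in a fixed discrete set, its values on minimizers lie in a finite set $\mathcal S$ independent of $t$. Restrict $t$ to a class modulo $n$. Then $\ind\la_t$ is constant modulo $n$, so the periodic function $\bar E^-$ does not depend on $t$.

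Cut each zone into unit intervals. The line is now divided into two half-lines, the junctions, and unit cells. For each piece, prescribe the values of $\bar E$ in $\mathcal S$ at its ends, and minimize its cost over the choices of strings in the piece. The cost is $\frac12\int|\bar E|^2$ plus the riggings of the chosen strings. On the half-lines we subtract $|\bar\ga|^2$ or $|\bar E^-|^2$ in the integrand, and on the left half-line we count the riggings of the holes with a minus sign instead.

By periodicity these minimal costs do not depend on $t$, and all cells of the $r$-th zone have the same cost matrix $G_r$. The sum of the costs differs from the projected charge by a term that does not depend on $\nu$ and is affine in the integers $tW_1-K$ and $tW_p+K$. Choices of strings on the pieces with matching end values glue to a subconfiguration. Therefore, up to an affine function of $t$, the value $\bar\tau(D_t)$ is the minimum of finitely many expressions
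\[
\mathrm{const}+\sum_{r=1}^{p-1}G_r^{\,t(W_{r+1}-W_r)-2K}(s_r,s'_r)\qquad(s_r,s'_r\in\mathcal S).
\]
A minimum of finitely many affine functions is eventually affine. So Lemma \ref{lem:power} proves the first assertion of Theorem \ref{th:linear}.

Now let $n=2$, and suppose that all multiplicities in $\mathbf w$ are even. Then $\ind\la_t$ has constant parity, so there is no need to restrict $t$. Each $N_r$ is even. Hence at the cut points of one zone the values of $\bar E$ lie in a single coset of $\Z\alpha_1$, independent of $t$, and we restrict $G_r$ to this totally ordered set.

Given two choices of strings in a cell, replace their height functions by the pointwise minimum and maximum. This preserves the total cost. Therefore
\[
G_r(s,\tilde s)+G_r(s',\tilde s')\le G_r(s,\tilde s')+G_r(s',\tilde s)\qquad(s\le s',\ \tilde s\le\tilde s').
\]
Removing the inversions of a cyclic permutation one at a time, we obtain the extra hypothesis of Lemma \ref{lem:power}. So we can take $P=1$. \qed

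\subsection{Reduction of the sixth Painlev\'e equation}

\begin{prop}\label{prop:P6}
For every solution of \eqref{eq:P6}, the functions $Y_m$ and $Z_m$ are affine for $m\gg0$ and for $m\ll0$.
\end{prop}

\begin{proof}
We identify \eqref{eq:P6} with the flow $T_{\mathbf w}$ for $n=2$, $N=4$ and $\mathbf w=(0,0,1,1)$. The variables are chosen as in \cite{JS}. We compute in the birational setting, where $\min$ and $+$ are replaced by $+$ and $\times$. Identities between subtraction-free rational functions then pass to the min-plus limit. In this setting $x_{i+4,j}=\kappa_{i+j}x_{i,j}$, and we put $q=\kappa_1\kappa_2$. Let
\[
\mathcal L(x)=\begin{pmatrix}x_1&\zeta\\1&x_2\end{pmatrix},\quad\text{so that}\quad
\mathcal L(x)\mathcal L(y)=\begin{pmatrix}x_1y_1+\zeta&(x_1+y_2)\zeta\\x_2+y_1&x_2y_2+\zeta\end{pmatrix}.
\]
The birational form of \eqref{eq:R} has $H_1=x_1+y_2$ and $H_2=x_2+y_1$. It gives $\mathcal L(x)\mathcal L(y)=\mathcal L(\tilde y)\mathcal L(\tilde x)$.

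Let $b_1,b_2,b_3,b_4$ have the multiplicative capacities $\sa_3,\sa_4,\sa_1,\sa_2$. Write
\[
U=\mathcal L(b_1)\mathcal L(b_2)=\begin{pmatrix}p_1+\zeta&u\zeta\\v&p_2+\zeta\end{pmatrix},
\]
and write $U'=\mathcal L(b_3)\mathcal L(b_4)$ in the same way with primes. Put
\[
y=\frac{vp'_1+v'p_2}{v+v'},\qquad z=\frac{v'}v .
\]
The $(2,1)$ entry of $UU'$ vanishes at $\zeta=-y$. At this point $p'_1-y=-z(p_2-y)$, so the $(1,1)$ entry equals $-z\det U=-z(y+\sa_3)(y+\sa_4)$.

One step of $T_{\mathbf w}$ first exchanges the two pairs of factors. This gives $UU'=\tilde U'\tilde U$ with $\det\tilde U=\det U$. It then shifts the path by two places. The new first block is $\tilde U$. The new second block is the translate of $\tilde U'$, which has the entries $q\tilde p'_j$ and $\kappa_1\tilde v'$ in place of $\tilde p'_j$ and $\tilde v'$. The zero $-y$ is unchanged by the exchange. Denoting the new variables by $\bar y,\bar z$, we find
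\[
\bar z=\frac{\kappa_1\tilde v'}{\tilde v},\qquad
y=\frac{\bar z\tilde p_1+\kappa_1\tilde p'_2}{\bar z+\kappa_1},\qquad
\bar y=\frac{\bar z\tilde p_2+q\tilde p'_1}{\bar z+1}.
\]
Compare the $(1,1)$ entries of the two factorizations at $\zeta=-y$, and use $\tilde p_1\tilde p_2=\sa_3\sa_4$ and $\tilde p_j\tilde p'_j=p_jp'_j$. We obtain
\begin{equation}\label{eq:qP6}
z\bar z=\sbb_3\sbb_4\frac{(y+\sa_1)(y+\sa_2)}{(y+\sa_3)(y+\sa_4)},\qquad
y\bar y=\sa_3\sa_4\frac{(\bar z+\sbb_1)(\bar z+\sbb_2)}{(\bar z+\sbb_3)(\bar z+\sbb_4)},
\end{equation}
where
\[
\sbb_1=\frac{qp_1p'_1}{\sa_3\sa_4},\qquad\sbb_2=\frac{\kappa_1p_2p'_2}{\sa_3\sa_4},\qquad\sbb_3=1,\qquad\sbb_4=\kappa_1 .
\]
Each step multiplies $\sa_1,\sa_2,\sbb_1,\sbb_2$ by $q$, and $\sbb_1\sbb_2\sa_3\sa_4=q\,\sa_1\sa_2\sbb_3\sbb_4$.

All values of $y,z$, and all parameters satisfying this constraint and $\sbb_3=1$, are realized by subtraction-free formulas. Put $\kappa_1=\sbb_4$, $\kappa_2=q/\sbb_4$ and
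\[
p_1=\frac{\sa_3\sa_4(z+\sbb_1/q)}{y(1+z)},\qquad p'_1=\frac{\sa_3\sa_4\sbb_1}{qp_1}.
\]
Take $b_1=(s,\sa_3/s)$ and $b_2=(p_1/s,\sa_4s/p_1)$ with $s=\sa_3+p_1$, so that $v=1$. Take $b_3=(s',\sa_1/s')$ and $b_4=(p'_1/s',\sa_2s'/p'_1)$ with $s'=(\sa_1+p'_1)/z$, so that $v'=z$.

The min-plus limit of \eqref{eq:qP6} is \eqref{eq:P6} with $Q=1$, $B_3=0$, and $\min$ in place of $\max$. So every solution of that equation is a piecewise linear function of an orbit of $T_{\mathbf w}$. By Theorem \ref{th:linear} it is eventually affine in both directions. The substitution
\[
Y_m\to-Y_{-m},\quad Z_m\to-Z_{1-m},\quad A_i\to-A_i,\quad B_{1,2}\to1-B_{1,2},\quad B_{3,4}\to-B_{3,4}
\]
turns $\min$ into $\max$ and preserves the constraint. Finally, $Q=1$ and $B_3=0$ can always be arranged, by scaling and by translating $Z_m$ together with all $B_i$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:TT}}

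Put $\psi(\xi)=(\xi-Q)_+-(-\xi)_+$.

For $m\gg0$ write $Y_m=\xi m+y$ and $Z_m=\theta m+z$. Let
\[
F_m=\sum_{i=1,2}(Y_m-mQ-A_i)_+-\sum_{i=3,4}(A_i-Y_m)_+,
\]
and let $G_m$ be the same expression in $Z_{m+1}$ and the $B_i$. With $e=\xi+\theta-Q$, the equations \eqref{eq:P6} become
\[
F_m=2em+2(y+z)+\theta-(A_1+A_2+B_3+B_4),\qquad G_m=F_m+e.
\]
Comparing slopes gives $\psi(\xi)=\psi(\theta)=e$. If $e>0$, then $\xi=\theta=Q+e$, and so $e=-Q$. If $e<0$, then $\xi=\theta=e$, and so $e=Q$. Both are absurd. Hence $e=0$, $0\le\theta\le Q$ and $F_m=G_m$.

If $0<\theta<Q$, all terms of $F_m$ and $G_m$ vanish for large $m$. If $\theta=0$, only the first sum in $F_m$ and the second sum in $G_m$ can survive. These enter with opposite signs, so again all terms vanish. The case $\theta=Q$ is symmetric. This proves (i) and the first linear relation.

For $m\ll0$ write $Y_m=\xi'm+y'$ and $Z_m=\theta'm+z'$. Now let
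\[
F_m=\sum_{i=1,2}(mQ+A_i-Y_m)_+-\sum_{i=3,4}(Y_m-A_i)_+,
\]
and define $G_m$ correspondingly. The equations become
\[
F_m=2(\theta'-\xi')m+2(z'-y')+\theta'-(B_3+B_4-A_3-A_4),\qquad F_m+G_m=\xi'-\theta'.
\]
Comparing slopes gives $\psi(\xi')=\xi'-\theta'=-\psi(\theta')$. If $\xi'>\theta'$, the first equality gives $\theta'=Q$ and the second gives $\theta'<0$, which is impossible. The case $\xi'<\theta'$ is symmetric. Hence $\xi'=\theta'\in[0,Q]$ and $F_m+G_m=0$.

For $m\ll0$ all surviving terms of $F_m$ and $G_m$ have the same sign, so they all vanish. This proves (ii) and the second linear relation. \qed

\end{document}
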